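# On the second moment for primes in a single residue class and the Elliott–Halberstam conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Generalized Riemann Hypothesis, we prove that the Elliott–Halberstam conjecture in the residue class $a$ holds for all but $x^{1/3+\eta}$ integers $|a|\le x$. The estimate covers all moduli up to $x^{1-\eta}$, has absolute values, and saves a power of $x$. Averaging over all classes allows about $x^{1-2\eta}$ exceptions. The result comes from a bound for the second moment of the error term over an arbitrary set of residues. The method combines a short divisor sum approximation for the von Mangoldt function with a count of quadrilaterals in the set of residues.

## 1. Introduction and Statement of results

In this paper we bound the second moment for primes in one residue class, for moduli far beyond the square root. Write

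$$\psi(y;q,a)=\sum_{\substack{n\le y\\ n\equiv a\ (\mathrm{mod}\ q)}}\Lambda(n),\qquad E(y;q,a)=\psi(y;q,a)-\frac{y}{\phi(q)}.$$

The quantity we study is

$$V(y,Q,a):=\sum_{\substack{Q\le q<2Q\\ (q,a)=1}}E(y;q,a)^2, \tag{1.1}$$

where throughout

$$x\ge 2,\qquad 0\le y\le x,\qquad |a|\le x,\qquad 1\le Q\le x,\qquad L:=x/Q. \tag{1.2}$$

Each $E(y;q,a)$ in (1.1) is trivially $O(L\log x)$, so $V(y,Q,a)\ll Lx\log^2x$. The Generalized Riemann Hypothesis (GRH) gives $E(y;q,a)\ll x^{1/2}\log^2x$, which is no improvement once $Q\ge x^{1/2}$.

The conjecture of Elliott and Halberstam [2], specialized to one residue $a$, asserts that

$$\sum_{\substack{q\le x^{1-\eta}\\ (q,a)=1}}\max_{y\le x}|E(y;q,a)|\ll_{A,\eta}\frac{x}{\log^Ax} \tag{1.3}$$

for all $A,\eta>0$. Friedlander and Granville [3] showed that $x^{\eta}$ cannot be replaced here by a power of $\log x$.

We assume GRH. A proof of it was announced by Alpöge in November 2026, and a written account appears in [13]. We have not checked that proof, so we keep GRH as a hypothesis.

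Our starting point is the work of Goldston and Yıldırım [7] on

$$I(x,h,q,a):=\int_x^{2x}\bigl(E(z+h;q,a)-E(z;q,a)\bigr)^2\,dz .$$

They removed the average over $a$ from the known lower bounds.

**Theorem A.** *Assume GRH. If $(a,q)=1$ and $q\le h\le (xq)^{1/3-\epsilon}$, then*

$$I(x,h,q,a)\ge \frac{xh}{2\phi(q)}\log\frac{xq}{h^3}-O\Bigl(\frac{xh}{\phi(q)}(\log\log 3q)^3\Bigr).$$

Upper bounds of nearly the expected size are known after summing over all classes. The first of the two below is due to Hooley [11, VI]; see [7, Lemma 8]. The second is due to Prachar [15]; see also [6].

**Theorem B.** *Assume GRH. For $q\le x$,*

$$\sum_{\substack{a\ (\mathrm{mod}\ q)\\ (a,q)=1}}\max_{y\le x}E(y;q,a)^2\ll x\log^4x .$$

**Theorem C.** *Assume GRH. For $q\le h\le x$,*

$$\sum_{\substack{a\ (\mathrm{mod}\ q)\\ (a,q)=1}}I(x,h,q,a)\ll hx\log^2qx .$$

Much less is known for a single $a$. Bombieri, Friedlander and Iwaniec [1] and Maynard [14] go some way past $x^{1/2}$, under factorization conditions on the weights or the moduli. Hughes [12, Theorem 12], building on work of OpenAI and of Lü, Wang and Wu, treats moduli $q=x^{1-o(1)}$. He counts the primes $a+q\ell$ with $\ell$ in a special set of products of small primes.

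As far as we know, (1.3) is open for every given $a\ne0$ and every $\eta<1/2$. Theorem B bounds the number of residues for which it fails only by about $x^{1-2\eta}$, and we know of no better bound in the literature. Our main result replaces this exponent by one close to $1/3$.

**Theorem 1.** *Assume GRH. Let $0<\eta<1/3$ and $x\ge x_0(\eta)$. Then*

$$\sum_{\substack{q\le x^{1-\eta}\\ (q,a)=1}}\max_{y\le x}|E(y;q,a)|\le x^{1-\eta/25} \tag{1.4}$$

*for all integers $|a|\le x$, with fewer than $x^{1/3+\eta}$ exceptions. If $\eta<\vartheta\le 1/3$ and the sum is restricted to $q\ge x^{1-\vartheta}$, there are fewer than $x^{\vartheta+\eta}$ exceptions.*

Thus the conjecture holds for almost every member of any set of at least $x^{1/3+\epsilon}$ residues in $[-x,x]$, for example for almost all squares. Theorem 1 follows from a bound for the second moment.

**Theorem 2.** *Assume GRH. Let $\mathcal A$ be any set of $K\ge1$ integers in $[-x,x]$. Then, in the range (1.2) and for every $\epsilon>0$,*

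$$\frac1K\sum_{a\in\mathcal A}V(y,Q,a)\ll_\epsilon Lx^{1+\epsilon}\left(L^{-1/8}+\min\left\{\Bigl(\frac LK\Bigr)^{1/4},\ \frac{Q}{KL}\right\}\right). \tag{1.5}$$

The second term in the minimum is the classical one. The first is new, and it improves as the moduli grow. The two thresholds $K=L$ and $K=Q/L$ meet at $Q=x^{2/3}$, which accounts for the exponent $1/3$. These theorems do not settle (1.3) for any prescribed residue, and they give no asymptotic formula for (1.1).

The idea of the proof is as follows. Write the primes as $a+q\ell$. If $a\equiv a'\pmod\ell$, the sequences $q\mapsto\Lambda(a+q\ell)$ and $q\mapsto\Lambda(a'+q\ell)$ are translates of each other. When $K$ is larger than $L$, we can compose four such translations around a quadrilateral in $\mathcal A$, and the net translation $t$ is almost never zero. A bias at every $a\in\mathcal A$ would then make the primes correlate with their own shifts by $t\ell$ for many $\ell$. Theorem C rules this out. Proposition 2 makes the argument precise for a general sequence.

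Several of our tools are borrowed:

- The approximation $\lambda_R$ is the one used by Heath-Brown [9], by Goldston [5], and in [6], [7].
- Passing to the complementary divisor $\ell$ follows Hooley [11, I].
- Lemma 2 is the counting step of Gallagher's larger sieve [4].
- Bounding a matrix norm by the trace of a power is standard; see [8] and [10] for recent uses in this subject.

## 2. Preliminaries

We write $e(\alpha)=e^{2\pi i\alpha}$. The letter $\epsilon$ denotes an arbitrarily small positive number, not always the same one, and implied constants may depend on it. We use the divisor bound $d(n)\ll n^\epsilon$ without comment.

Only a weak form of Theorem C is needed, and we recall its proof.

**Lemma 1.** *Assume GRH. For $q\le h\le x$,*

$$\sum_{\substack{a\ (\mathrm{mod}\ q)\\ (a,q)=1}}I(x,h,q,a)\ll hx\log^4x. \tag{2.1}$$

*Proof.* Let $E(z,\chi)$ be $\sum_{n\le z}\Lambda(n)\chi(n)$, with $z$ subtracted if $\chi$ is principal. By orthogonality, the left side of (2.1) is the average over $\chi\pmod q$ of

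$$\int_x^{2x}|E(z+h,\chi)-E(z,\chi)|^2\,dz .$$

For $x\le z\le 3x$ the explicit formula gives

$$E(z,\chi)=-\sum_{|\gamma|\le x}\frac{z^\rho}{\rho}+O(\log^2x),\qquad \rho=\tfrac12+i\gamma .$$

Each unit interval contains $O(\log x)$ of these ordinates. Hence, for any coefficients $c_\gamma$,

$$\int_x^{3x}\Bigl|\sum_\gamma c_\gamma z^{i\gamma}\Bigr|^2dz\ll x\sum_{\gamma,\gamma'}\frac{|c_\gamma c_{\gamma'}|}{1+|\gamma-\gamma'|}\ll x\log^2x\sum_\gamma|c_\gamma|^2. \tag{2.2}$$

For $|\gamma|\le x/h$ we write $((z+h)^\rho-z^\rho)/\rho=\int_z^{z+h}w^{\rho-1}dw$. By Cauchy's inequality and (2.2), these zeros contribute $O(h^2(x/h)\log^3x)$. For the other zeros we treat $z$ and $z+h$ separately. Their contribution is

$$\ll x^2\log^2x\sum_{x/h<|\gamma|\le x}\gamma^{-2}\ll hx\log^3x .$$

The error in the explicit formula contributes $O(x\log^4x)$. ∎

From now on $\mathcal A$ is a set of $K\ge1$ integers in $[-x,x]$. For $k\ge1$, let $\nu(k,b)$ be the number of $a\in\mathcal A$ with $a\equiv b\pmod k$.

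**Lemma 2.** *We have*

$$\sum_{k\ge1}\ \sum_{b\ (\mathrm{mod}\ k)}\nu(k,b)\bigl(\nu(k,b)-1\bigr)\ll K^2x^\epsilon. \tag{2.3}$$

*Proof.* The left side equals $\sum_{a\ne a'}d(|a-a'|)$, summed over $a,a'\in\mathcal A$. ∎

Let $\mathcal L$ be a finite set of nonzero integers. A *quadrilateral* is a tuple $(a_1,\dots,a_4;\ell_1,\dots,\ell_4)\in\mathcal A^4\times\mathcal L^4$ such that, with $a_5=a_1$, each of

$$r_i=\frac{a_{i+1}-a_i}{\ell_i}\qquad(1\le i\le4) \tag{2.4}$$

is a nonzero integer. Let $c(t)$ be the number of quadrilaterals with $r_1+r_2+r_3+r_4=t$.

**Lemma 3.** *Suppose that $\nu(|\ell|,b)\le D$ for all $\ell\in\mathcal L$ and all $b$. Then*

$$\sum_tc(t)\ll K^4x^\epsilon,\qquad c(0)\ll\bigl(K^3|\mathcal L|+K^2D^2\bigr)x^\epsilon. \tag{2.5}$$

*Proof.* Each $\ell_i$ divides the nonzero integer $a_{i+1}-a_i$, which has absolute value at most $2x$. This gives the first bound.

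For the second, consider first the quadrilaterals in which all four $\ell_i$ are equal. There are $O(K^2x^\epsilon)$ choices of $a_1,a_2,\ell_1$. Since $a_3\equiv a_4\equiv a_1\pmod{\ell_1}$, there are then at most $D^2$ choices of $a_3,a_4$.

In any other quadrilateral, two cyclically adjacent $\ell_i$ differ. After a rotation we may suppose that $\ell_1\ne\ell_4$. Choose $a_2,a_3,a_4,\ell_2,\ell_3,\ell_4$, which can be done in $O(K^3|\mathcal L|x^\epsilon)$ ways. This determines $r_2$ and $r_3$. By (2.4),

$$a_2-a_4=r_1\ell_1+r_4\ell_4 .$$

Substituting $r_4=-r_1-r_2-r_3$ gives

$$r_1(\ell_1-\ell_4)=a_2-a_4+(r_2+r_3)\ell_4. \tag{2.6}$$

The left side is nonzero and $O(x^2)$, and the right side is already determined. So there are $O(x^\epsilon)$ possibilities for $(r_1,\ell_1)$, and each determines $a_1=a_2-r_1\ell_1$. ∎

## 3. The approximation $\lambda_R(n)$ in short progressions

For $1\le R\le x$ let

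$$\lambda_R(n):=\sum_{r\le R}\beta_r(n),\qquad \beta_r(n):=\frac{\mu^2(r)}{\phi(r)}\sum_{d\mid(r,n)}d\mu(d). \tag{3.1}$$

We need two elementary estimates, which follow from (3.2) and (3.16) of [7]:

$$\lambda_R(n)\ll x^\epsilon\quad(1\le n\le x),\qquad \sum_{r\le R}\frac{\mu^2(r)\sigma(r)}{\phi(r)}\ll R. \tag{3.2}$$

For squarefree $r$ we have $\beta_r=\prod_{p\mid r}\beta_p$. Here $\beta_p(n)$ equals $-1$ if $p\mid n$ and $1/(p-1)$ otherwise. Thus $|\beta_r|\le1$, and $\beta_p$ has mean $0$ and mean square $1/(p-1)$. Also

$$\sum_{r\mid t}\beta_r(n)=\frac{t}{\phi(t)}\mathbf 1_{(n,t)=1}. \tag{3.3}$$

**Lemma 4.** *For $t\ge1$ put $\kappa_t(b)=\sum_{r\mid t,\ r>R}\beta_r(b)$. Then for $0\le u\le v$,*

$$\sum_{\substack{u<n\le v\\ n\equiv b\ (\mathrm{mod}\ t)}}\lambda_R(n)=\frac{v-u}{\phi(t)}\mathbf 1_{(b,t)=1}-\frac{v-u}{t}\kappa_t(b)+O(R). \tag{3.4}$$

*Moreover*

$$\sum_{b\ (\mathrm{mod}\ t)}\kappa_t(b)^2\ll\frac{t^{1+\epsilon}}{R},\qquad\text{and}\qquad \kappa_t(b)\ll\frac{t^\epsilon}{R}\quad\text{if }(b,t)=1. \tag{3.5}$$

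*Proof.* Insert (3.1). For each $d$, the number of $n\in(u,v]$ with $n\equiv b\pmod t$ and $d\mid n$ is $v-u$ times the density of such integers, up to an error $O(1)$. By (3.2) these errors total $O(R)$.

The main term is $(v-u)/t$ times the mean of $\lambda_R$ on the progression. By the Chinese Remainder Theorem, the mean of $\beta_r$ there is $\beta_r(b)$ if $r\mid t$, and is zero otherwise. Now (3.3) gives (3.4).

For the first part of (3.5), use Cauchy's inequality and the fact that $\beta_r$ has mean square $\mu^2(r)/\phi(r)$. For the second, note that $\beta_r(b)=\mu^2(r)/\phi(r)$ when $(b,r)=1$. ∎

For a finitely supported function $F:\mathbb Z\to\mathbb R$ and positive integers $t,H$, define

$$J_F(t,H):=\sum_{m\in\mathbb Z}\Bigl(\sum_{j=1}^HF(m+jt)\Bigr)^2. \tag{3.6}$$

**Lemma 5.** *Assume GRH. Let $F(n)=\Lambda(n)-\lambda_R(n)$ for $1\le n\le y$, and $F(n)=0$ otherwise. Then for all positive integers $t,H$,*

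$$J_F(t,H)\ll x^{1+\epsilon}\Bigl(HR+\frac{H^2}{R}\Bigr). \tag{3.7}$$

*Proof.* If $t>x$, each inner sum in (3.6) has at most one nonzero term. Then $J_F(t,H)=H\sum_nF(n)^2\ll Hx^{1+\epsilon}$.

Now let $t\le x$, and put $h=tH$ and $P=\min(H,x/t)$. Only $-h<m<y$ contributes. Each class modulo $t$ contains

$$O\bigl(\max(H,x/t)\bigr)=O\Bigl(\frac{xH}{tP}\Bigr) \tag{3.8}$$

such $m$. Put $u_m=\max(m,0)$ and $v_m=\min(m+h,y)$, so that $0\le v_m-u_m\le tP$. By Lemma 4,

$$\sum_{j=1}^HF(m+jt)=A(m)+\frac{v_m-u_m}{t}\kappa_t(m)+B(m), \tag{3.9}$$

where $B(m)\ll R$ and

$$A(m)=\psi(v_m;t,m)-\psi(u_m;t,m)-\frac{v_m-u_m}{\phi(t)}\mathbf 1_{(m,t)=1}.$$

All the other terms in (3.9) are trivially $O(Px^\epsilon)$, so the same is true of $B(m)$. Hence $B(m)^2\ll RPx^\epsilon$, and (3.8) gives $\sum_mB(m)^2\ll x^{1+\epsilon}HR$.

By (3.5) and (3.8), the sum of the squares of the middle terms in (3.9) is

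$$\ll\frac{xH}{tP}\cdot P^2\cdot\frac{t^{1+\epsilon}}{R}\le\frac{x^{1+\epsilon}H^2}{R}.$$

It remains to prove that $\sum_mA(m)^2\ll Hx\log^4x$. We split the values of $m$ into three sets.

(i) If $(m,t)>1$, then $A(m)$ counts only powers of primes dividing $t$. These have total weight $O(\log^2x)$, and each is counted for $H$ values of $m$. The contribution is $O(H\log^4x)$.

(ii) Suppose $(m,t)=1$, and either $m<2h$ or $m>y-h$. Each class modulo $t$ contains $O(H)$ such $m$. Since $|A(m)|\le2\max_{z\le x}|E(z;t,m)|$, Theorem B bounds the contribution by $O(Hx\log^4x)$.

(iii) Suppose $(m,t)=1$ and $2h\le m\le y-h$. Because $t\mid h$, we have $A(m)=E(z+h;t,m)-E(z;t,m)$ for every $z\in[m,m+t)$. The contribution is therefore at most

$$\frac1t\sum_{\substack{b\ (\mathrm{mod}\ t)\\ (b,t)=1}}\int_{2h}^x\bigl(E(z+h;t,b)-E(z;t,b)\bigr)^2dz .$$

Applying Lemma 1 on dyadic ranges, this is $O(t^{-1}hx\log^4x)=O(Hx\log^4x)$. ∎

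## 4. The proof of the Theorems

We prove the two bounds in (1.5) separately, beginning with the classical one.

**Proposition 1.** *Assume GRH. Then*

$$\sum_{a\in\mathcal A}V(y,Q,a)\ll KLx^{1+\epsilon}\Bigl(L^{-1/2}+\frac{Q}{KL}\Bigr). \tag{4.1}$$

*Proof.* The left side equals

$$\sum_{Q\le q<2Q}\ \sum_{\substack{b\ (\mathrm{mod}\ q)\\ (b,q)=1}}\nu(q,b)E(y;q,b)^2 .$$

For $T>0$ and any integer $\nu\ge0$ we have $\nu\le1+T+\nu(\nu-1)/T$. We estimate the part coming from $1+T$ by Theorem B, with $2x$ in place of $x$. For the rest we use Lemma 2 and $E(y;q,b)\ll L\log x$. The result is

$$\ll x^\epsilon\Bigl((1+T)Qx+\frac{K^2L^2}{T}\Bigr).$$

Take $T=KL(Qx)^{-1/2}$. Since $(Qx)^{1/2}=xL^{-1/2}$, we obtain (4.1). ∎

The next inequality is the main step. It makes no reference to primes.

**Proposition 2.** *Let $H\ge2$ be an integer, let $S,\theta>0$, and let $F:\mathbb Z\to\mathbb R$ be finitely supported, with*

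$$\sum_nF(n)^2\le S,\qquad J_F(t,H)\le\theta H^2S\quad\text{for all }t\ge1. \tag{4.2}$$

*Let $\mathcal L$ be a set of integers with $0<|\ell|\le H/2$, and suppose $\nu(|\ell|,b)\le D$ for all $\ell\in\mathcal L$ and all $b$. Then*

$$\sum_{a\in\mathcal A}\sum_{q\in\mathbb Z}\Bigl(\sum_{\ell\in\mathcal L}F(a+q\ell)\Bigr)^2\ll HS\left\{H+Kx^\epsilon\Bigl(\frac HK+\frac{D^2}{K^2}+\theta\Bigr)^{1/4}\right\}. \tag{4.3}$$

*Proof.* Call the left side $\Sigma$. For $\ell\ne0$, a class $b$ modulo $|\ell|$, and $0\le\alpha\le1$, put

$$G_{\ell,b}(\alpha)=\sum_{n\equiv b\ (\mathrm{mod}\ |\ell|)}F(n)\,e(n\alpha/\ell).$$

Then $\sum_qF(a+q\ell)e(q\alpha)=e(-a\alpha/\ell)G_{\ell,a}(\alpha)$. Parseval's identity in $q$ gives

$$\Sigma=\int_0^1\sum_{a\in\mathcal A}\Bigl|\sum_{\ell\in\mathcal L}e(-a\alpha/\ell)\,G_{\ell,a}(\alpha)\Bigr|^2d\alpha. \tag{4.4}$$

*The matrix.* Let $U(\alpha)$ have rows indexed by $a\in\mathcal A$, and columns indexed by the pairs $(\ell,b)$ with $\ell\in\mathcal L$ and $b$ a class modulo $|\ell|$. Its entry is $e(-a\alpha/\ell)$ if $a\equiv b\pmod{|\ell|}$, and is $0$ otherwise. The integrand in (4.4) is the squared length of $U(\alpha)$ applied to the vector $(G_{\ell,b}(\alpha))$.

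We have $U(\alpha)U(\alpha)^*=|\mathcal L|\,\mathrm{Id}+N(\alpha)$. Here $N(\alpha)$ is Hermitian, with zero diagonal and off-diagonal entries

$$N_{a,a'}(\alpha)=\sum_{\substack{\ell\in\mathcal L\\ \ell\mid a'-a}}e\Bigl(\frac{a'-a}{\ell}\,\alpha\Bigr).$$

Since $|\mathcal L|\le H$, it follows that

$$\Sigma\le\int_0^1\bigl(H+\|N(\alpha)\|\bigr)\sum_{\ell\in\mathcal L}W_\ell(\alpha)\,d\alpha,\qquad W_\ell(\alpha):=\sum_{b\ (\mathrm{mod}\ |\ell|)}|G_{\ell,b}(\alpha)|^2, \tag{4.5}$$

where $\|\cdot\|$ is the operator norm. The terms in the expansion of $\operatorname{tr}N(\alpha)^4$ correspond exactly to the quadrilaterals of Section 2. Hence

$$\|N(\alpha)\|^4\le\operatorname{tr}N(\alpha)^4=\sum_tc(t)e(t\alpha). \tag{4.6}$$

*The weight.* Each $W_\ell$ is nonnegative, and $|\ell|\le H/2$ on $\mathcal L$. Therefore

$$\sum_{\ell\in\mathcal L}W_\ell(\alpha)\le W(\alpha):=2\sum_{0<|\ell|<H}\Bigl(1-\frac{|\ell|}{H}\Bigr)W_\ell(\alpha). \tag{4.7}$$

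Let $C(k)=\sum_nF(n)F(n+k)$, which is an even function of $k$. Expanding the squares gives

$$W_\ell(\alpha)=\sum_{t\in\mathbb Z}C(t\ell)e(t\alpha),\qquad J_F(t,H)=\sum_{|\ell|<H}(H-|\ell|)C(t\ell).$$

By (4.2) we deduce that

$$\int_0^1W(\alpha)\,d\alpha=2(H-1)C(0)\le2HS, \tag{4.8}$$

and that, for $t\ne0$,

$$\int_0^1W(\alpha)e(t\alpha)\,d\alpha=\frac{2J_F(|t|,H)}{H}-2C(0)\le2\theta HS. \tag{4.9}$$

*Conclusion.* Because $c(t)\ge0$, equations (4.6), (4.8), (4.9) and Lemma 3 give

$$\int_0^1\|N(\alpha)\|^4W(\alpha)\,d\alpha\le2HS\Bigl(c(0)+\theta\sum_{t\ne0}c(t)\Bigr)\ll HSK^4x^\epsilon\Bigl(\frac HK+\frac{D^2}{K^2}+\theta\Bigr).$$

By Hölder's inequality,

$$\int_0^1\|N\|\,W\,d\alpha\le\Bigl(\int_0^1W\,d\alpha\Bigr)^{3/4}\Bigl(\int_0^1\|N\|^4\,W\,d\alpha\Bigr)^{1/4}.$$

Combining these bounds with (4.5), (4.7) and (4.8) proves (4.3). ∎

**Proposition 3.** *Assume GRH. Then*

$$\sum_{a\in\mathcal A}V(y,Q,a)\ll KLx^{1+\epsilon}\Bigl(L^{-1/8}+\Bigl(\frac LK\Bigr)^{1/4}\Bigr). \tag{4.10}$$

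*Proof.* For $K<L$ this follows from the trivial bound, so suppose $K\ge L$. Choose

$$R=L^{1/2},\qquad H=\lceil4L\rceil,\qquad D=KL^{-1/4}\ge1, \tag{4.11}$$

and let $F$ be as in Lemma 5. By (3.2) and (3.7), the conditions (4.2) hold with $\theta=L^{-1/2}$ and some $S\ll x^{1+\epsilon}$.

Let $\mathcal L$ consist of those $\ell$ with $0<|\ell|\le2L$ for which $\nu(|\ell|,b)\le D$ for every $b$. Each omitted nonzero $\ell$ has a class with $\nu>D\ge1$, and for this class $\nu(\nu-1)>D^2/2$. By Lemma 2, the number of integers $|\ell|\le2L$ outside $\mathcal L$ is therefore

$$\ll 1+K^2x^\epsilon D^{-2}\ll L^{1/2}x^\epsilon. \tag{4.12}$$

Now let $a\in\mathcal A$, $Q\le q<2Q$ and $(q,a)=1$. Every $n\equiv a\pmod q$ with $1\le n\le y$ has the form $a+q\ell$ with $|\ell|\le2L$. Lemma 4 gives

$$E(y;q,a)=\sum_{|\ell|\le2L}F(a+q\ell)+O\Bigl(R+\frac{Lx^\epsilon}{R}\Bigr).$$

By (4.12) and the bound $F(n)\ll x^\epsilon$, this becomes

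$$E(y;q,a)=\sum_{\ell\in\mathcal L}F(a+q\ell)+O(L^{1/2}x^\epsilon). \tag{4.13}$$

We square (4.13) and sum over $a$ and $q$. The error term contributes $O(KQLx^\epsilon)=O(Kx^{1+\epsilon})$. In the remaining sum we may extend $q$ to all integers by positivity. Proposition 2 then bounds it by

$$\ll Lx^{1+\epsilon}\left\{L+K\Bigl(\frac LK+L^{-1/2}\Bigr)^{1/4}\right\}.$$

Since $L\le K$, both contributions are within the bound (4.10). ∎

Propositions 1 and 3 together prove Theorem 2.

We now deduce Theorem 1. Let $\mathcal A$ be the set of integers $|a|\le x$ for which (1.4) fails, and suppose that $K=|\mathcal A|\ge x^{1/3+\eta}$.

Let $1\le Q\le x^{1-\eta}$, so that $L\ge x^\eta$. If $L\le x^{1/3}$, then $(L/K)^{1/4}\le x^{-\eta/4}$. If $L>x^{1/3}$, then $Q/(KL)=x/(KL^2)\le x^{-\eta}$. In either case Theorem 2 gives, uniformly for $y\le x$,

$$\sum_{a\in\mathcal A}V(y,Q,a)\ll KLx^{1-\eta/8+\epsilon}. \tag{4.14}$$

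To insert the maximum over $y$, put $M=\lceil x^{\eta/24}\rceil$ and $y_j=jx/M$. Since $\psi(y;q,a)$ is nondecreasing in $y$,

$$\max_{y\le x}|E(y;q,a)|\le\max_{0\le j\le M}|E(y_j;q,a)|+\frac{x}{M\phi(q)} .$$

Applying (4.14) at each $y_j$, we obtain

$$\sum_{a\in\mathcal A}\sum_{\substack{Q\le q<2Q\\ (q,a)=1}}\max_{y\le x}E(y;q,a)^2\ll KLx^{1+\epsilon}\bigl(Mx^{-\eta/8}+M^{-2}\bigr)\ll KLx^{1-\eta/12+\epsilon}.$$

There are $O(KQ)$ pairs $(a,q)$ here, and $QL=x$. We apply Cauchy's inequality and then sum over the powers of two $Q\le x^{1-\eta}$. By the definition of $\mathcal A$,

$$Kx^{1-\eta/25}<\sum_{a\in\mathcal A}\sum_{\substack{q\le x^{1-\eta}\\ (q,a)=1}}\max_{y\le x}|E(y;q,a)|\ll Kx^{1-\eta/24+\epsilon}.$$

This is impossible once $\epsilon<\eta/600$ and $x$ is large in terms of $\eta$, which proves the first assertion.

For the second assertion, define $\mathcal A$ using the restricted sum and suppose $K\ge x^{\vartheta+\eta}$. Let $Q$ run through the numbers $2^ix^{1-\vartheta}\le x^{1-\eta}$ with $i\ge0$. Then $x^\eta\le L\le x^\vartheta$, so (4.14) holds again, and the same argument gives a contradiction. This completes the proof of Theorem 1. ∎
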